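\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\title[Almost primes and primes of the form $m^2+n^2+1$]{Almost primes and primes of the form $m^2+n^2+1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N05, 11N35, 11N36}
\keywords{linear sieve, semi-linear sieve, weighted sieve}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nath and Xie that there are $\gg x/(\log x)^{5/2}$ primes $p\le x$ for which $p-1$ is a sum of two squares and $p+2$ has at most nine prime factors. The proof combines a positivity argument for composing two sieves with a weight on products of three primes. It needs no machine computation.
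\end{abstract}

\maketitle

\section{Introduction}

The twin prime conjecture predicts that $p+2$ is prime for infinitely many primes $p$. The classical approximation to it is the theorem of Chen \cite{Chen}, in which $p+2$ may have two prime factors. It is natural to ask what survives when a second shift of $p$ is also constrained. For example, Heath-Brown and Li \cite{HBL} showed that in Chen's theorem one may require $p+6$ to have a bounded number of prime factors.

Another such constraint is that $p-1$ be a sum of two squares. Linnik \cite{Lin} proved that infinitely many primes satisfy it. Iwaniec \cite{Iwa} used the semi-linear sieve to show that their number up to $x$ has order $x/(\log x)^{3/2}$, and a recent preprint of Jiang, Lau and L\"u \cite{JLL} gives an asymptotic formula.

\subsection{Main result}
We give a new proof of the following result of Nath and Xie \cite[Theorem 1.1]{NX}, which joins the two problems.

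\begin{theorem}\label{thm}
For all sufficiently large $x$,
\[
N(x):=\#\{p\le x\colon p=m^2+n^2+1,\ m,n\in\mathbb N,\ \Omega(p+2)\le 9\}\gg\frac{x}{(\log x)^{5/2}}.
\]
\end{theorem}

\begin{rem}
As in \cite{NX}, we sift $p-1$ and $p+2$ together, apply Iwaniec's switching argument \cite{Iwa}, and subtract a weighted sum. There are three simplifications.

First, the general vector sieve of \cite{HBL,NX}, with its preliminary sieve and its appeal to the fundamental lemma, is not needed. We keep only the pointwise inequality of Br\"udern and Fouvry \cite{BF}, and observe that the terms which prevent the two sieves from being independent all have a favourable sign (Lemma \ref{lem:comp}).

Second, all three estimates come out as multiples of one quantity $M$, so no Euler product has to be evaluated.

Third, we sum Richert's logarithmic weight \cite{Ric} over products of three primes instead of over primes. This is efficient enough that we can fix all parameters at the outset and bound the integrals in closed form. The computer search of \cite{NX} is replaced by a comparison of four numbers.
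\end{rem}

\begin{rem}
There is a further reason to change the weight. Section 5 of the arXiv version of \cite{NX} ends with the value $H(\lambda,\theta,\theta_1,\theta_2)=1.2690$ at the point $(0.17,0.25,0.449,0.011)$, which we could not reproduce. Put $\sigma=1/(2\theta_1)$, and let $f_{1/2},F_{1/2}$ be as in \eqref{eq:half} below. The value of $f$ occurring in $H$ is at most $f_{1/2}(\sigma)$, and the values of $F$ are at least $F_{1/2}(\sigma)$. Hence $H>0$ requires
\[
\log\big(\sqrt\sigma+\sqrt{\sigma-1}\big)>\lambda\int_{\theta_2}^{\theta}\Big(\frac1\alpha-\frac1\theta\Big)\,d\alpha .
\]
At the stated point the left side is $0.330\ldots$ and the right side is $0.368\ldots$. We have not checked the journal version. No result proved in \cite{NX} is used below.
\end{rem}

\subsection{Notation}
The letters $p$ and $\ell$, with or without subscripts, denote primes, and $\mathbb N=\{1,2,\dots\}$. We write $\Omega(n)$ for the number of prime factors of $n$ with multiplicity, $\tau_3$ for the ternary divisor function, $\varphi$ for Euler's function, and $\gamma$ for Euler's constant. Unless another variable is indicated, asymptotic notation refers to $x\to\infty$. We put
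\[
P(u)=\prod_{5\le \ell<u}\ell,\qquad Q(u)=\prod_{\substack{5\le \ell<u\\ \ell\equiv3\Mod4}}\ell,\qquad
\psi(k)=\prod_{\ell\mid k}\frac{\ell-1}{\ell-3}\quad\text{for }(k,6)=1.
\]

\subsection{Organization of the paper}
Section \ref{sec:outline} reduces the theorem to three sieve estimates. Section \ref{sec:prelim} states the standard results we use and proves the composition lemma. The three estimates are proved in Section \ref{sec:est} and combined in Section \ref{sec:proof}.

\section{The setup and an outline of the proof}\label{sec:outline}

Throughout the paper,
\[
z=x^{1/120},\qquad y=x^{2/5},\qquad \vartheta=\frac{11}{24}.
\]
Let $\mathcal A=\{p\le x-2\colon p\equiv 11\Mod{24}\}$ and
\[
\mathcal B=\{p\in\mathcal A\colon (p-1,Q(x))=(p+2,P(z))=1\}.
\]
If $p\in\mathcal B$, then every prime factor of $p+2$ is at least $z$. Also $p-1$ has no prime factor congruent to $3$ modulo $4$, so it is a sum of two squares. Neither square is zero, because $p-1\equiv 2\Mod 8$. We write $\#\mathcal B=S-T$, where
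\[
S=\#\{p\in\mathcal A\colon (p-1,Q(y))=(p+2,P(z))=1\}
\]
and $T$ is the number of primes counted by $S$ that are not in $\mathcal B$.

It remains to discard the $p\in\mathcal B$ with $\Omega(p+2)\ge10$. Let $\mathcal D$ be the set of products of three distinct primes, each at least $z$, and put
\[
w(d)=\max\Big(0,\ 1-\frac{20\log d}{9\log x}\Big),\qquad
U=\sum_{p\in\mathcal B}\ \sum_{\substack{d\in\mathcal D\\ d\mid p+2}}w(d).
\]
Suppose that $p\in\mathcal B$ and that ten distinct primes divide $p+2$. They form $120$ triples, and each prime lies in $36$ of these. So $p$ contributes at least
\[
120-\frac{20}{9}\cdot\frac{36\log(p+2)}{\log x}\ge 40
\]
to $U$. Only $O(x/z)$ integers up to $x$ are divisible by the square of a prime $\ell\ge z$. Therefore
\begin{equation}\label{eq:main}
N(x)\ge S-T-\frac{U}{40}+O\Big(\frac xz\Big).
\end{equation}
We shall bound $S$ from below and $T$, $U$ from above. In each case $p+2$ is sifted by the same linear sieve, of level about $x^{1/24}$. This leaves the level $x^{\vartheta}$ for the other conditions.

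\section{Preliminaries}\label{sec:prelim}

\subsection{Two mean value theorems}
We use Pan's extension of the Bombieri--Vinogradov theorem. The usual theorem is the case in which $a_k$ is supported on $k=1$.

\begin{theorem}[{\cite[Theorem 3]{Pan}}]
For real numbers $a_k$ with $|a_k|\le1$ and for $t\ge3$, put
\[
E(t,q)=\max_{(r,q)=1}\bigg|\sum_{\substack{k\le t^{2/3}\\ (k,q)=1}}a_k\Big(\#\{\ell\le t/k\colon k\ell\equiv r\Mod q\}-\frac{\pi(t/k)}{\varphi(q)}\Big)\bigg|.
\]
For every $A>0$ there is $B=B(A)$ such that $\sum_{q\le t^{1/2}(\log t)^{-B}}E(t,q)\ll_A t(\log t)^{-A}$.
\end{theorem}

Fix $B=B(20)$ and set $D_2=x^{1/24}(\log x)^{-B-1}$. For $q\le t$ we trivially have $E(t,q)\ll t(\log t)/\varphi(q)$, so $\sum_{q\le t}\tau_3(q)^2E(t,q)\ll t(\log t)^{10}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:BV}
\sum_{q\le 24x^{\vartheta}D_2}\tau_3(q)E(t,q)\ll\frac{x}{(\log x)^5}\qquad(x/2\le t\le x).
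\end{equation}

We also need the following case of Wirsing's theorem.

\begin{theorem}[{\cite[Satz 1]{Wir}}]\label{thm:wirsing}
Let $h\ge0$ be multiplicative and bounded on prime powers, with $\sum_{\ell\le t}h(\ell)\sim t/(2\log t)$ as $t\to\infty$. Then
\[
\sum_{m\le t}h(m)\sim\frac{1}{\sqrt{\pi e^{\gamma}}}\,\frac{t}{\log t}\prod_{\ell\le t}\ \sum_{j\ge0}\frac{h(\ell^j)}{\ell^j}.
\]
\end{theorem}

\subsection{The beta sieve}
The next lemma is \cite[Theorem 11.12]{FI} in dimensions $1/2$ and $1$.

\begin{lemma}\label{lem:beta}
Let $\kappa\in\{1/2,1\}$, $D\ge u\ge2$ and $s=\log D/\log u$. Let $P$ be a product of distinct primes less than $u$. There are weights $\lambda^\pm(d)\in\{0,\pm1\}$, supported on the divisors $d\le D$ of $P$, such that $\delta^\pm(n)=\sum_{d\mid n}\lambda^\pm(d)$ satisfy
\[
\delta^-(n)\le 1_{(n,P)=1}\le\delta^+(n).
\]
Moreover, let $g$ be any multiplicative function with $0\le g(\ell)<1$ and
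\begin{equation}\label{eq:dim}
\prod_{\substack{v\le\ell<v'\\ \ell\mid P}}(1-g(\ell))^{-1}\le\Big(\frac{\log v'}{\log v}\Big)^{\kappa}\Big(1+\frac{L}{\log v}\Big)\qquad(2\le v<v').
\end{equation}
Then the quantities $H^\pm=\prod_{\ell\mid P}(1-g(\ell))^{-1}\sum_d\lambda^\pm(d)g(d)$ satisfy
\[
H^+\le F_\kappa(s)+O_L\big((\log D)^{-1/6}\big),\qquad H^-\ge f_\kappa(s)+O_L\big((\log D)^{-1/6}\big),
\]
the second inequality for $s\ge2\kappa$.
\end{lemma}

The sieve functions $f_\kappa\le1\le F_\kappa$ are continuous. By \cite[(14.2)--(14.3)]{FI}, for $1\le s\le2$ we have
\begin{equation}\label{eq:half}
F_{1/2}(s)=2\Big(\frac{e^\gamma}{\pi s}\Big)^{1/2},\qquad f_{1/2}(s)=F_{1/2}(s)\log\big(\sqrt s+\sqrt{s-1}\big).
\end{equation}
By \cite[(12.1)--(12.2)]{FI}, we have $sF_1(s)=2e^\gamma$ on $[1,3]$ and $sf_1(s)=2e^\gamma\log(s-1)$ on $[2,4]$, while $(sF_1(s))'=f_1(s-1)$ and $(sf_1(s))'=F_1(s-1)$ for $s>3$. Subtracting gives
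\begin{equation}\label{eq:rho}
s\big(F_1(s)-f_1(s)\big)=2e^\gamma\rho(s-1)\qquad(s\ge2),
\end{equation}
where $\rho$ is Dickman's function: $\rho=1$ on $[0,1]$ and $t\rho'(t)=-\rho(t-1)$ for $t>1$.

\subsection{Composing two beta sieves}
From now on, $\lambda_2^\pm$ are the linear sieve weights of level $D_2$ for $P_2=P(z)$. Note that $\log D_2/\log z\to5$.

The first sieve will vary. Let $z\le u\le x$, and take either $P_1=Q(u)$ and $\kappa=1/2$, or $P_1=P(u)$ and $\kappa=1$. Let $\lambda_1^\pm$ be the corresponding weights of level $u^s$, where $1\le s\le2$. Write $\nu(\ell)$ for the number of $i\in\{1,2\}$ with $\ell\mid P_i$, and define
\[
V(P_1)=\prod_{\ell\ge5}\Big(1-\frac{\nu(\ell)}{\ell-1}\Big),\qquad
G_k^{\pm\pm}=\sum_{\substack{(d_1,d_2)=1\\ (d_1d_2,k)=1}}\frac{\lambda_1^\pm(d_1)\lambda_2^\pm(d_2)}{\varphi(d_1d_2)},
\]
where the two signs are chosen independently.

With $e_i=1_{(n_i,P_i)=1}$, the inequality of Br\"udern and Fouvry \cite{BF} reads
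\begin{equation}\label{eq:BF}
e_1e_2\ge\Theta(n_1,n_2):=\delta_1^-(n_1)\delta_2^+(n_2)-\delta_1^+(n_1)\big(\delta_2^+(n_2)-\delta_2^-(n_2)\big).
\end{equation}
It follows at once from $e_1e_2=e_1\delta_2^+(n_2)-e_1(\delta_2^+(n_2)-e_2)$.

The upper bound in the next lemma is a form of the reduced composition of Friedlander and Iwaniec \cite[Theorem 5.9]{FI}; see also \cite[Section 6]{TZ}. The point here is that the same positivity argument, applied to $\Theta$ as a whole, gives the lower bound too.

\begin{lemma}\label{lem:comp}
Uniformly in $u$, $s$ and $k$ with $(k,6)=1$, we have
\begin{equation}\label{eq:up}
G_k^{++}\le(1+o(1))F_\kappa(s)F_1(5)\psi(k)V(P_1).
\end{equation}
If $\kappa=1/2$, then also
\begin{equation}\label{eq:low}
G_1^{-+}+G_1^{+-}-G_1^{++}\ge\Big(f_\kappa(s)F_1(5)-F_\kappa(s)\big(F_1(5)-f_1(5)\big)+o(1)\Big)V(P_1).
\end{equation}
\end{lemma}

\begin{proof}
Choose random divisors $b_1\mid P_1$ and $b_2\mid P_2$ as follows. Independently for each prime $\ell\nmid k$, put $\ell$ into at most one of $b_1,b_2$, choosing each $i$ with $\ell\mid P_i$ with probability $1/(\ell-1)$. For $d_i\mid P_i$, the probability that $d_1\mid b_1$ and $d_2\mid b_2$ is $1/\varphi(d_1d_2)$ if $(d_1,d_2)=(d_1d_2,k)=1$, and is zero otherwise. Thus $G_k^{\pm\pm}$ is the expectation of $\delta_1^\pm(b_1)\delta_2^\pm(b_2)$. Explicitly,
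\begin{equation}\label{eq:id}
G_k^{\pm\pm}=\prod_{\substack{\ell\ge5\\ \ell\nmid k}}\Big(1-\frac{\nu(\ell)}{\ell-1}\Big)
\sum_{\substack{b_1\mid P_1,\ b_2\mid P_2\\ (b_1,b_2)=(b_1b_2,k)=1}}\delta_1^\pm(b_1)\delta_2^\pm(b_2)h(b_1)h(b_2),
\end{equation}
where $h$ is multiplicative with $h(\ell)=1/(\ell-1-\nu(\ell))>0$. The product in front is at most $\psi(k)V(P_1)$, and equals $V(P_1)$ if $k=1$.

Without the coprimality conditions, the sum in \eqref{eq:id} would be $H_1^\pm H_2^\pm$, where
\[
H_i^\pm=\sum_{b\mid P_i}\delta_i^\pm(b)h(b)=\sum_{d}\lambda_i^\pm(d)h(d)\prod_{\ell\mid P_i/d}(1+h(\ell)).
\]
This is exactly the quantity $H^\pm$ of Lemma \ref{lem:beta} for
\[
g(\ell)=\frac{h(\ell)}{1+h(\ell)}=\frac1{\ell-\nu(\ell)},
\]
and \eqref{eq:dim} holds with an absolute constant $L$ by Mertens' estimates. Since $\delta_i^+\ge0$, dropping the coprimality conditions can only increase the sum for $G_k^{++}$. This proves \eqref{eq:up}.

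By \eqref{eq:id}, the left side of \eqref{eq:low} is $V(P_1)$ times the sum of $\Theta(b_1,b_2)h(b_1)h(b_2)$ over coprime $b_1\mid P_1$, $b_2\mid P_2$. If $(b_1,b_2)>1$, then $\Theta(b_1,b_2)\le0$ by \eqref{eq:BF}. So this time dropping the coprimality condition can only decrease the sum, which is therefore at least
\[
H_1^+H_2^--(H_1^+-H_1^-)H_2^+\ge F_1(5)H_1^--\big(F_1(5)-f_1(5)\big)H_1^++o(1).
\]
Here we used that $H_1^+$ and $H_1^+-H_1^-$ are non-negative and bounded. The bounds for $H_1^\pm$ now give \eqref{eq:low}.
\end{proof}

\section{Sieve estimates}\label{sec:est}

Put $X=x/(8\log x)$ and $V=V(Q(x))$. We measure everything against
\[
M=2\Big(\frac{e^\gamma}{\pi\vartheta}\Big)^{1/2}F_1(5)XV\asymp\frac{x}{(\log x)^{5/2}}.
\]
Mertens' estimates give $V(Q(u))\sim(\log x/\log u)^{1/2}V$ uniformly for $z\le u\le x$. So by \eqref{eq:half}, if $D=u^s$ with $1\le s\le2$, then
\begin{equation}\label{eq:M}
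F_{1/2}(s)F_1(5)XV(Q(u))\sim\Big(\frac{\vartheta\log x}{\log D}\Big)^{1/2}M.
\end{equation}

\begin{prop}\label{prop:S}
We have
\[
S\ge\bigg(\log\frac{\sqrt{55}+\sqrt7}{\sqrt{48}}-\frac{F_1(5)-f_1(5)}{F_1(5)}+o(1)\bigg)M.
\]
\end{prop}

\begin{proof}
Take $P_1=Q(y)$ and level $x^\vartheta$, so that $s=55/48$. By \eqref{eq:BF},
\[
S\ge\sum_{p\in\mathcal A}\Theta(p-1,p+2).
\]
Expand the divisor sums. As $(d_1d_2,6)=1$, the conditions $p\equiv11\Mod{24}$, $d_1\mid p-1$ and $d_2\mid p+2$ are incompatible unless $(d_1,d_2)=1$. In that case they define one reduced class modulo $24d_1d_2$. Hence \eqref{eq:BV} gives
\[
S\ge\frac{\pi(x-2)}8\big(G_1^{-+}+G_1^{+-}-G_1^{++}\big)+o(M).
\]
Now apply \eqref{eq:low}, \eqref{eq:half} and \eqref{eq:M}.
\end{proof}

For $T$ we follow Iwaniec \cite{Iwa}: we take the factorization of $p-1$ as given and sift for the primality of $p$.

\begin{prop}\label{prop:T}
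We have $T\le\big(\sqrt{11/270}+o(1)\big)M$.
\end{prop}

\begin{proof}
Let $\mathcal M$ be the set of positive integers all of whose prime factors are $1$ modulo $4$, and let
\[
\mathcal K=\{m\ell_1\colon m\in\mathcal M,\ \ell_1\equiv3\Mod4,\ \ell_1\ge y,\ m\ell_1^2\le x\}.
\]
Each $k\in\mathcal K$ determines $m$ and $\ell_1$, is coprime to $6$, and is at most $x^{3/5}$.

Let $p$ be counted by $T$. Since $(p-1)/2\equiv5\Mod{12}$, this number has an even number of prime factors congruent to $3$ modulo $4$, counted with multiplicity. There is at least one, each is at least $y$, and $y^3>x$. So there are exactly two, and $p=2k\ell+1$ with $k\in\mathcal K$. Also $(p,P(y))=1$. Taking $P_1=P(y)$ and the linear sieve of level $x^\vartheta$, we get
\[
T\le\sum_{k\in\mathcal K}\ \sum_{\substack{\ell\le x/(2k)\\ k\ell\equiv5\Mod{12}}}\delta_1^+(2k\ell+1)\,\delta_2^+(2k\ell+3).
\]
The conditions $d_1\mid2k\ell+1$ and $d_2\mid2k\ell+3$ force $(d_1,d_2)=(d_1d_2,k)=1$. Together with $k\ell\equiv5\Mod{12}$, they place $k\ell$ in one reduced class modulo $12d_1d_2$, which does not depend on $k$. So \eqref{eq:BV}, with $t=x/2$ and $a_k=1_{k\in\mathcal K}$, gives
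\begin{equation}\label{eq:T1}
T\le\frac14\sum_{k\in\mathcal K}\pi\Big(\frac x{2k}\Big)G_k^{++}+o(M).
\end{equation}

To compare this with $M$, put
\[
\Pi=\prod_{\substack{\ell<x\\ \ell\equiv1\Mod4}}\frac{\ell-2}{\ell-3}
=\prod_{\substack{\ell<x\\ \ell\equiv1\Mod4}}\ \sum_{j\ge0}\frac{\psi(\ell^j)}{\ell^j}.
\]
The quotient $V(P(x))/V$ is a product over the same primes. Its factors are $(\ell-3)/(\ell-2)$ for $\ell<z$ and $(\ell-2)/(\ell-1)$ for $\ell\ge z$, so it is asymptotic to $1/\Pi$. Since $V(P(y))\sim\frac52V(P(x))$, it follows that
\[
F_1(55/48)\,V(P(y))\sim\frac{2e^\gamma V}{\vartheta\,\Pi}.
\]
By \eqref{eq:T1}, \eqref{eq:up} and the prime number theorem,
\begin{equation}\label{eq:T2}
T\le(1+o(1))\frac{2e^\gamma}{\vartheta}F_1(5)XV\cdot\frac1\Pi\sum_{k\in\mathcal K}\frac{\psi(k)}{k(1-\log k/\log x)}+o(M).
\end{equation}

Apply Theorem \ref{thm:wirsing} to $\psi1_{\mathcal M}$, and use Mertens' estimates and partial summation. For fixed $\beta>0$ and $\alpha>2/5$ we obtain
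\[
\frac1\Pi\sum_{\substack{m\le x^\beta\\ m\in\mathcal M}}\frac{\psi(m)}m\longrightarrow\frac{2\sqrt\beta}{\sqrt{\pi e^\gamma}},\qquad
\sum_{\substack{y\le\ell_1\le x^\alpha\\ \ell_1\equiv3\Mod4}}\frac{\psi(\ell_1)}{\ell_1}\longrightarrow\frac12\log\frac{5\alpha}2 .
\]
Hence the sum over $k$ in \eqref{eq:T2}, divided by $\Pi$, tends to $J/(2\sqrt{\pi e^\gamma})$, where
\[
J=\int_0^{1/5}\int_{2/5}^{(1-\beta)/2}\frac{d\alpha}{\alpha(1-\alpha-\beta)}\,\frac{d\beta}{\sqrt\beta}.
\]
Thus $T\le\big(J/(2\sqrt\vartheta)+o(1)\big)M$.

In the inner integral, $\alpha(1-\alpha-\beta)\ge\frac25(\frac35-\beta)$. Put $\beta=t/5$ and use $1/(3-t)\le(2+t)/6$ for $0\le t\le1$. This gives
\[
J\le\frac{\sqrt5}4\int_0^1\frac{1-t}{3-t}\,\frac{dt}{\sqrt t}
\le\frac{\sqrt5}{24}\int_0^1(1-t)(2+t)\frac{dt}{\sqrt t}=\frac{11\sqrt5}{90}.
\]
As $\vartheta=11/24$, we conclude that $J/(2\sqrt\vartheta)\le\sqrt{11/270}$.
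\end{proof}

Finally we bound the weighted sum. Although it runs over three primes, a single integral is enough.

\begin{prop}\label{prop:U}
We have
\[
U\le\Big(\frac{I^3}6+o(1)\Big)M,\qquad\text{where}\quad I=\int_{1/54}^1\sqrt{1-t}\,\frac{dt}t.
\]
\end{prop}

\begin{proof}
Only those $d\in\mathcal D$ with $d\le x^{9/20}$ contribute. For such $d$ put $u=x^\vartheta/d$, so that $u\ge z$, and take $P_1=Q(u)$ and $s=1$. Then
\[
\#\{p\in\mathcal B\colon d\mid p+2\}\le\sum_{\substack{p\in\mathcal A\\ d\mid p+2}}\delta_1^+(p-1)\delta_2^+(p+2).
\]
Expand as in Proposition \ref{prop:S}, noting that $(d,d_2)=1$ automatically. Each modulus $q=24dd_1d_2$ is at most $24x^\vartheta D_2$ and arises from at most $\tau_3(q)$ triples $(d,d_1,d_2)$. So by \eqref{eq:BV}, the absolute values of the remainders sum to $o(M)$ over all $d$.

We have $\psi(d)/\varphi(d)\sim1/d$ uniformly for $d\in\mathcal D$. By \eqref{eq:up} and \eqref{eq:M}, the main term is therefore
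\[
\frac{\pi(x-2)}{8\varphi(d)}\,G_d^{++}\le(1+o(1))\frac Md\Big(1-\frac{\log d}{\vartheta\log x}\Big)^{-1/2}.
\]
Since $\vartheta>9/20$, the expression in the last parentheses is at least $w(d)$. Moreover $w(\ell_1\ell_2\ell_3)\le w(\ell_1)w(\ell_2)w(\ell_3)$. Multiplying by $w(d)$ and summing, we find that
\[
\frac UM\le(1+o(1))\sum_{d\in\mathcal D}\frac{\sqrt{w(d)}}d+o(1)
\le\frac{1+o(1)}6\bigg(\sum_{\ell\ge z}\frac{\sqrt{w(\ell)}}\ell\bigg)^3+o(1).
\]
As $x^{9/20}=z^{54}$, the sum over $\ell$ tends to $I$ by Mertens' estimates.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

It remains to compare four numbers. First,
\[
\log\frac{\sqrt{55}+\sqrt7}{\sqrt{48}}>\log1.4523>0.373
\qquad\text{and}\qquad \sqrt{\frac{11}{270}}<0.202.
\]

Next, $\rho$ is convex on $[1,\infty)$ and satisfies $t\rho(t)=\int_{t-1}^t\rho(v)\,dv$. The trapezoid rule therefore gives $\rho(t)\le\rho(t-1)/(2t-1)$ for $t\ge2$, so $\rho(4)\le1/105$. By \eqref{eq:rho} and $F_1(5)\ge1$,
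\[
\frac{F_1(5)-f_1(5)}{F_1(5)}\le\frac{2e^\gamma}{525}<0.007.
\]

Finally, with $r=\sqrt{53/54}$ we have $(1+r)/(1-r)=(\sqrt{54}+\sqrt{53})^2<214$, so
\[
I=\log\frac{1+r}{1-r}-2r<5.367-1.981=3.386,\qquad \frac{I^3}{240}<0.162.
\]

Inserting Propositions \ref{prop:S}, \ref{prop:T} and \ref{prop:U} into \eqref{eq:main}, we obtain
\[
N(x)\ge\big(0.373-0.007-0.202-0.162+o(1)\big)M=(0.002+o(1))M.
\]
Since $M\asymp x/(\log x)^{5/2}$, the theorem follows. \qed

\end{document}
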